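\documentclass[prb,twocolumn,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hc}{\mathrm{H.c.}}

\begin{document}

\title{Proof of strong pairing in a one-dimensional gas of spinless fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that spinless fermions on a chain with single particle hopping $t$, pair hopping $t'$ and repulsion $V$ have a strong pairing phase. In this phase single fermions are gapped uniformly in the system size, and their correlations decay exponentially. At small positive density the phase exists for every $t'>t'_c=2|t|+V/2$. Both this threshold and the gap $2(t'-t'_c)$ are sharp in the dilute limit. At any density the phase exists for large pair hopping of either sign, and it survives all weak, finite range perturbations that conserve charge and are translation invariant. The proof uses a Peierls argument for complex weights, which reduces the fermion gap to an inequality between ground state energies and needs no gap in the charge sector. Finally, for a dilute mirror symmetric chain with a paired middle region and an odd number of fermions, we prove that the two lowest levels have an exponentially small splitting, however abrupt the interfaces are.
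\end{abstract}
\maketitle

\section{Introduction}

A wire of spinless fermions placed on a superconductor has two gapped phases, with Majorana zero modes at the points where they meet~\cite{Kitaev}. An isolated wire conserves charge and has gapless density fluctuations. Its phases are distinguished by the gap to a single fermion. This gap vanishes in the weak pairing phase, which is the ordinary Luttinger liquid, and is finite in the strong pairing phase, which is a liquid of pairs~\cite{Fidkowski,RBA,Kane}.

Ruhman and Altman~\cite{RA} proposed a minimal model for this physics, in which pairing is driven by pair hopping. Using bosonization and the density matrix renormalization group, they found strong pairing for large pair hopping of either sign, a transition with central charge $3/2$ for the positive sign, and exponentially split doublets in the presence of interfaces. Gotta \emph{et al.}~\cite{Gotta1,Gotta2} confirmed the paired phases, but found an intermediate region in which pairs coexist with unpaired fermions. Similar paired liquids occur with longer range density interactions~\cite{Mattioli,He,Gotta3}. These results rest on numerics and effective theories. Exact results are available for pair hopping alone, which is integrable~\cite{Bariev,Chhajlany,Zadnik,Pozsgay}, for fine tuned ladders~\cite{Iemini,Lang}, and for a wire coupled to a pair reservoir~\cite{Lapa}. We know of no proof that the paired phase of the pair hopping chain survives any nonzero single particle hopping at positive density.

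There are three obstacles to such a proof. The Hamiltonian contains no attraction, so the binding is purely kinetic. The pairs are gapless, so the stability theorems for gapped phases~\cite{KT,BKU,Yarotsky} do not apply. Finally, for positive pair hopping the world line weights have both signs, which excludes the usual probabilistic arguments. A recent stability theorem for gapless magnets~\cite{YinLucas} requires a macroscopic energy barrier, which a chain does not have.

In this paper we prove that the strong pairing phase exists. We first isolate the unpaired fermions by an exact change of variables. We then show that they are gapped whenever certain local deformations of the Hamiltonian lower the ground state energy only slightly. This criterion does not require small single particle hopping. We verify it at low density, down to the exact dilute threshold, and at every density for large pair hopping. The same estimate bounds the tunneling of a fermion through a paired region, and this gives a ground state doublet. We do not determine the nature of the transition.

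\section{Model}

We consider the Hamiltonian of Ref.~[\onlinecite{RA}] on an open chain of $L$ sites,
\begin{align}
H=&-\sum_x\big[t\,\psi^\dag_{x+1}\psi_x+t'\,\psi^\dag_{x+1}n_x\psi_{x-1}+\Hc\big]\nonumber\\
&+V\sum_x n_xn_{x+1}. \label{H}
\end{align}
In the basis of ordered occupation strings, the move $10\leftrightarrow01$ has amplitude $-t$ and the move $110\leftrightarrow011$ has amplitude $+t'$. Let $E_L(N)$ be the ground state energy with $N$ fermions. For even $N$ the single fermion gap is
\begin{equation}
\Delta_1(N)=E_L(N+1)+E_L(N-1)-2E_L(N).
\end{equation}

\begin{theorem}\label{dilute}
Let $t\ne0$, $V\ge0$ and $t'_c=2|t|+V/2$.

(a) If $t'>t'_c$, then for every $\epsilon>0$ there are $n_0>0$ and $L_0$ such that
\[
\Delta_1(N)\ge2(t'-t'_c)-\epsilon
\]
for all $L\ge L_0$ and all even $N$ with $2\le N\le n_0L$.

(b) For any $t'\ge0$, average $\Delta_1(N)$ over the even $N$ in $[2,nL]$. The upper and lower limits of this average as $L\to\infty$ both tend to $2\max(t'-t'_c,0)$ as $n\to0$.
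\end{theorem}

Part (b) shows that the threshold and the constant in (a) cannot be improved.

The second result covers a wider class, $H=H_{\rm pair}+W$. Here $H_{\rm pair}$ is the $t'$ term of Eq.~(\ref{H}), and $W=\sum_{l=1}^r\sum_xw^{(l)}_x$. Each $w^{(l)}_x$ is the translate, to the sites $x,\dots,x+l-1$, of a Hermitian charge conserving operator of norm at most $\varepsilon|t'|$. Equation~(\ref{H}) is an example with $r=2$.

\begin{theorem}\label{strong}
Fix $t'\neq0$, $r$ and $0<n<1$. Along any sequence with $L\to\infty$, $\varepsilon\to0$, $N$ even and $N/L\to n$, we have $\Delta_1(N)\to2p(k)>0$, where
\begin{equation}
p(k)=\frac{|t'|}{\pi}(\sin k-k\cos k),\qquad k=\frac{2\pi(1-n)}{2-n}. \label{pk}
\end{equation}
\end{theorem}

The value $2p(k)$ is that of the solvable model $W=0$. The content of the theorem is that no relation between $\varepsilon$ and $L$ is needed. Hence the gap stays open as $L\to\infty$ at any fixed, sufficiently small $\varepsilon$.

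In both regimes the gap implies that every ground state with even $N$ obeys
\begin{equation}
|\av{\psi^\dag_x\psi_y}|\le Ce^{-|x-y|/\xi} \label{decay}
\end{equation}
(see Appendix~\ref{appA}). Throughout, $C$, $c$ and $\xi$ denote positive constants independent of $L$ and $N$. The gap is not that of an insulator. Indeed, the pair gap $E_L(N+2)+E_L(N-2)-2E_L(N)$ telescopes, so its average over any interval of densities is $O(1/L)$.

\section{Exact two-mode representation}

A configuration with $M=L-N$ empty sites, which we call holes, is a string $1^{m_0}01^{m_1}0\cdots01^{m_M}$. We use the block lengths $m_j\ge0$ as coordinates, as is customary for exclusion processes~\cite{Evans}. Define $a_j|m_j\rangle=|m_j-1\rangle$, $a_j|0\rangle=0$ and $b_j=a_j^2$. Then Eq.~(\ref{H}) becomes
\begin{align}
H=&\sum_{j=1}^M\big[-t\,a^\dag_{j-1}a_j+t'\,b^\dag_{j-1}b_j+\Hc\big]\nonumber\\
&+V\sum_{j=0}^M(m_j-1)_+, \label{Hblock}
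\end{align}
where $x_+=\max(x,0)$. Each block is the tensor product of a pair number $\lfloor m_j/2\rfloor$ and a two level variable $\sigma_j=m_j\bmod2$, which records an unpaired fermion. Pair hopping acts only on the first factor. The $\sigma_j$ are thus a lattice version of the additional fermion mode of Refs.~[\onlinecite{Kane,RA}].

Write $\cE(N,M)=E_{N+M}(N)$ and $\hat N=\sum_jm_j$. We work at fixed $M$ with
\begin{equation}
K=H+p\hat N .
\end{equation}
The chain now grows with $N$, so $p$ is a pressure. At $t=V=0$ an unpaired fermion takes up a site without lowering the kinetic energy, and therefore costs $p$. This is the origin of the gap.

We need two elementary inequalities. For the first, let $N$ be even, and suppose that for both $M'=M\pm1$:

(i) on the space $\hat N\le N+1$, all odd states of $K$ lie at least $g>0$ above its ground state;

(ii) $\cE(N'+2,M')\le\cE(N',M')-2p$ for all even $N'<N$.

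\noindent Then the minimum of $K$ is attained at $\hat N=N$, and so $\cE(N\pm1,M')\ge\cE(N,M')\mp p+g$. Adding the bounds for $(N+1,M-1)$ and $(N-1,M+1)$ gives
\begin{align}
\Delta_1(N)\ge2g&+\cE(N,M+1)+\cE(N,M-1)\nonumber\\
&-2\cE(N,M). \label{reduce}
\end{align}

For the second, let $Q$ be a partial isometry from one sector $(N,M)$ to another, and let $P=Q^\dag Q$. Denote the two ground state energies by $\cE$ and $\cE'$. In a ground state of the first sector, $\cE'\av P\le\av{Q^\dag HQ}$ and $\cE\av P=\av{PH}$. Therefore
\begin{equation}
(\cE'-\cE)\av P\le\av{Q^\dag HQ-PHP}-\av{PH(1-P)}. \label{var}
\end{equation}

\section{Gap in the parity sector}

We now give a general criterion for property (i). Consider a finite dimensional Hilbert space with commuting projectors $\sigma_0,\dots,\sigma_M$, and a sum of Hermitian operators
\[
K=K_0+\sum_{j=1}^MT_j
\]
with ground state energy $E_0$. We assume that $K_0$ commutes with every $\sigma_i$. We also assume that $T_j$ commutes with the parity $\prod_i(1-2\sigma_i)$ and with each $\sigma_i$ outside $[j-1,j+r-1]$. Nothing is assumed about the spectrum of $K_0$ or the signs of any matrix elements. We set $T_0=0$.

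Let $\Delta,\kappa,\delta>0$. We call $K$ \emph{stable} on an interval $J$ of blocks if
\begin{equation}
K+\sum_{j\in X}\big[(z_j-1)T_j-\Delta\sigma_j\big]\ge E_0-\delta|X| \label{stable}
\end{equation}
for all $X\subset J$ and all real $z_j$ with $|z_j|\le e^\kappa$. In words, little energy is gained by attracting unpaired fermions to $X$ and enhancing their motion there. For $0<\alpha<1$ define
\begin{gather}
A=100/\alpha,\qquad \tau_0=9A/\Delta,\nonumber\\
R=\lceil r(1+9A/\kappa)\rceil,\qquad\delta_0=1/(R\tau_0). \label{const}
\end{gather}

\begin{proposition}\label{crit}
If $K$ is stable on the whole chain with $\delta\le\delta_0$, then every odd state has energy at least $E_0+(1-\alpha)\Delta$.
\end{proposition}

The proof is a space-time Peierls argument. The device of making the couplings complex, and bounding the evolution by the Hermitian part of its generator, is borrowed from Yarotsky's treatment of gapped systems~\cite{Yarotsky}. Here we use it to compare with the energy $E_0$ of the full Hamiltonian, so the gapless sector never has to be expanded.

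\emph{Histories.} Take vectors $\Phi,\Phi'$ of norm at most one, and let $\beta$ be a multiple of $\tau_0$. Expand $\av{\Phi'|e^{-\beta(K-E_0)}|\Phi}$ in the Dyson series in the $T_j$, and resolve the $\sigma_i$ between consecutive vertices. This writes the matrix element as the total mass of a complex measure $\mu$ on histories. A history is a finite set of vertices $(j,\tau)$ together with a piecewise constant configuration $\sigma(\tau)$. The series converges absolutely, even with an exponential weight on the number of vertices.

Draw a vertical segment wherever $\sigma_j(\tau)=1$, and a horizontal segment across the blocks in $[j-1,j+r-1]$ at each vertex. A vertex conserves the parity of the number of vertical segments that meet it. Hence, in each connected component of the drawing, the number of unpaired fermions has the same parity at all times.

Tile $J\times[0,\beta]$ by cells of $R$ blocks and duration $\tau_0$. The last column may be narrower. The distance between two cells is the larger of their row and column separations. We call a set $\gamma$ of cells \emph{connected} if it is linked by steps of distance at most $3$, and write $\gamma^+$ for the cells within distance $1$ of $\gamma$. The action of a cell is
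\begin{equation}
S_c=\Delta\times(\text{vertical length in }c)+\kappa\times(\text{vertices in }c),
\end{equation}
and $S(\gamma)=\sum_{c\in\gamma}S_c$.

A path in the drawing is \emph{long} if it stays in $J$, uses only vertices with $j\in J$, and visits two cells at distance at least $3$. If a long path visits a cell $c$, it must also leave $c^+$. Follow it from $c$ until it first reaches vertical distance $\tau_0$ or horizontal distance $R-r$ from $c$. In the first case it has vertical length at least $\tau_0$ in $c^+$. In the second it has used at least $(R-r)/r$ vertices, all in $c^+$. By Eq.~(\ref{const}), $S(c^+)\ge9A$ in both cases. Thus every cell visited by a long path is within distance $1$ of a cell of action at least $A$. These cells form a connected set.

\begin{lemma}\label{peierls}
Let $K$ be stable on $J$ with $\delta\le\delta_0$. Let $B\ge0$, and let $\cG$ be a family of connected sets of cells. Suppose that almost every history contains a long path, of temporal extent at least $B/\Delta$, such that every connected $\gamma$ for which $\gamma^+$ covers the path belongs to $\cG$. Then, with $\theta=2^{48}e^{-51}$,
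\begin{align}
&|\av{\Phi'|e^{-\beta(K-E_0)}|\Phi}|\nonumber\\
&\qquad\le\exp\Big(e^{-(1-\alpha)B}\sum_{\gamma\in\cG}\theta^{|\gamma|}\Big)-1. \label{PB}
\end{align}
\end{lemma}

\begin{proof}
We use the function
\begin{equation}
\chi(x)=\min(1,e^{2x})=\int\frac{d\omega}{\pi(1+\omega^2)}\,e^{(1+i\omega)x}. \label{chi}
\end{equation}
Given a history, mark each cell independently with probability $\chi_c=\chi(\alpha[S_c-A])$. Then accept each connected component $\gamma$ of the marked set independently with probability $\chi_\gamma=\chi((1-\alpha)[S(\gamma^+)-B])$. Cells with $S_c\ge A$ are always marked. So the path in the hypothesis is covered by $\gamma^+$ for some component $\gamma$. This component lies in $\cG$, and it is accepted because $S(\gamma^+)\ge B$.

With probability one, then, some member of $\cG$ is an accepted component. By inclusion and exclusion, almost every history satisfies
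\begin{equation}
1=\sum_{\cF}(-1)^{|\cF|+1}\prod_{c\in Y}\chi_c\prod_{c\in\partial Y}(1-\chi_c)\prod_{\gamma\in\cF}\chi_\gamma . \label{IE}
\end{equation}
The sum is over nonempty families $\cF\subset\cG$ whose members are at mutual distance greater than $3$. The set $Y$ is their union, and $\partial Y$ consists of the other cells within distance $3$ of $Y$. Thus $|\partial Y|\le48|Y|$.

Expand the product over $\partial Y$ into at most $2^{48|Y|}$ terms, and insert Eq.~(\ref{chi}). Each term becomes an average of functions $\exp(\sum_c\zeta_cS_c)$, with coefficients of modulus at most $e^{-\alpha A|Y|-(1-\alpha)B|\cF|}$. The $\zeta_c$ vanish outside $Y\cup\partial Y$. They obey $0\le\mathrm{Re}\,\zeta_c\le1$, since the sets $\gamma^+$ are disjoint.

Multiplying $\mu$ by such a function and resumming the Dyson series replaces $K$, in each row of cells, by
\[
K_\zeta=K+\sum_j\big[(e^{\kappa\zeta_j}-1)T_j-\zeta_j\Delta\sigma_j\big].
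\]
Here $\zeta_j$ is the value on the cell that contains block $j$. Suppose the row has $l$ cells of $Y\cup\partial Y$. By Eq.~(\ref{stable}), the Hermitian part of $K_\zeta$ is at least $E_0-\delta Rl$. Hence $\|e^{-\tau_0(K_\zeta-E_0)}\|\le e^{l}$, and the product over rows gives
\[
\Big|\int d\mu\,e^{\sum_c\zeta_cS_c}\Big|\le e^{49|Y|}.
\]
Since $\alpha A=100$, the integral of the term $\cF$ in Eq.~(\ref{IE}) has modulus at most $\prod_{\gamma\in\cF}\theta^{|\gamma|}e^{-(1-\alpha)B}$. Summing over $\cF$ proves Eq.~(\ref{PB}).
\end{proof}

In a graph of degree at most $48$, a given vertex belongs to at most $(48e)^m$ connected sets of size $m$. Since $48e\,\theta<e^{-12}$,
\begin{equation}
\sum_{\gamma\ni c,\ |\gamma|=m}\theta^{|\gamma|}\le e^{-12m}. \label{count}
\end{equation}

To prove Proposition~\ref{crit}, let $\Phi=\Phi'$ be a normalized odd eigenstate of energy $E$, and take $\beta\ge4\tau_0$. Every history has a component of odd parity, and this component joins $\tau=0$ to $\tau=\beta$. Lemma~\ref{peierls} therefore applies with $B=\Delta\beta$ and $\cG$ the family of all connected sets. It gives
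\[
e^{-\beta(E-E_0)}\le\exp\Big[\frac{(M+1)\beta}{\tau_0}\,e^{-(1-\alpha)\Delta\beta}\Big]-1 .
\]
Letting $\beta\to\infty$ at fixed $M$ proves the proposition.

\section{Dilute gas}

In the dilute gas $t$ need not be small, and stability comes from the low density. Let $p_0=t'-V/2$, so that $t'-t'_c=p_0-2|t|$, and assume $t'\ge t'_c$. We take $T_j=-t(a^\dag_{j-1}a_j+\Hc)$ and $r=1$.

We first show that no cluster of fermions has lower energy per particle than a pair. Set $u(m)=[p_0m+V(m-1)_+]/2$. For two neighboring blocks define
\begin{align*}
h(\tilde t,\lambda)={}&u(m)+u(m')-\tfrac\lambda2(\sigma+\sigma')\\
&+\big[-\tilde t\,a^\dag a'+t'\,b^\dag b'+\Hc\big].
\end{align*}
Then $H+p_0\hat N=\sum_{j=1}^Mh_j(t,0)+u(m_0)+u(m_M)$.

\begin{lemma}\label{bond}
If $\lambda\ge0$ and $\lambda+2|\tilde t|\le p_0$, then
\[
h(\tilde t,\lambda)\ge\Big(1-\frac{\lambda+2|\tilde t|}{p_0}\Big)h(0,0)\ge0 .
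\]
\end{lemma}

\begin{proof}
Since $h$ is affine in its arguments, it suffices to show that $h(0,0)$, $h(0,p_0)$ and $h(\pm p_0/2,0)$ are nonnegative. We have
\begin{equation}
h(0,0)=t'(b+b')^\dag(b+b')+v(m)+v(m'), \label{h00}
\end{equation}
with $v(0)=0$, $v(1)=p_0/2$ and $v(m)=(m-2)(p_0+V)/2$ for $m\ge2$. As $v\ge p_0\sigma/2$, this settles the first two cases.

The sign of $\tilde t$ is removed by conjugating with $(-1)^m$. In $h(p_0/2,0)$ write $t'=p_0+V/2$. The part proportional to $V$ is at least $\frac V2(b+b')^\dag(b+b')$. In the sector $m+m'=q$, the rest is $p_0/2$ times the Toeplitz matrix of size $q+1$ with $q$ on the diagonal, $-1$ on the first off-diagonals and $2$ on the second.

For $q\ge5$ its symbol is positive, because $q-2\cos\phi+4\cos2\phi\ge q-33/8$. For $q=0$ the matrix vanishes. For $q=1$ and $q=2$ its quadratic forms are
\[
(x_0-x_1)^2,\qquad(x_0-x_1+x_2)^2+(x_0+x_2)^2+x_1^2 .
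\]
For $q=3$ and $q=4$ we split it by reflection symmetry. The two blocks for $q=3$ and the odd block for $q=4$ are
\[
\begin{pmatrix}3&1\\1&2\end{pmatrix},\quad
\begin{pmatrix}3&-3\\-3&4\end{pmatrix},\quad
\begin{pmatrix}4&-1\\-1&2\end{pmatrix},
\]
which are positive. On the even vectors $(x,y,z,y,x)$ the form is $(2x-y+2z)^2+4x^2+11y^2$.
\end{proof}

Next we use the repulsion between pairs. For an interval $I$ of $\ell\ge2$ blocks, let $h_I$ be the sum of $h(0,0)$ over the bonds inside $I$. By Eq.~(\ref{h00}), a zero mode of $h_I$ has all $m_j\in\{0,2\}$. Its amplitude changes sign when a pair moves to an empty neighboring block, and vanishes when two pairs are adjacent. The only zero modes are therefore the vacuum and one pair spread uniformly over $I$ with alternating sign.

Let $P_I$ project on these two states, and let $N_I=\sum_{j\in I}m_j$. The operator $h_I$ conserves $N_I$, each sector is finite dimensional, and $h_I\ge\frac{p_0}2(N_I-2\ell)$. So $(1-P_I)N_I$ is bounded by an $\ell$ dependent multiple of $h_I$. Using $m_j\le2P_Im_jP_I+2(1-P_I)m_j(1-P_I)$ we obtain
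\begin{equation}
m_j\le4/\ell+C_\ell\,h_I\qquad(j\in I). \label{local}
\end{equation}

\begin{lemma}\label{dstable}
Fix $\Delta,\kappa>0$ with $\Delta+2|t|e^\kappa<p_0$, and fix $\delta>0$. For small $\eta>0$ and large $M$, the operator $K=H+(p_0-\eta)\hat N$ restricted to $\hat N\le N_*$ is stable, uniformly in $N_*$.
\end{lemma}

\begin{proof}
Write the left side of Eq.~(\ref{stable}) as $\tilde K=\sum_i\tilde h_i-\eta\hat N$. The sum includes the two nonnegative end terms. By Lemma~\ref{bond} and the Cauchy-Schwarz inequality,
\[
c\,h_i(0,0)\le\tilde h_i\le C(m_{i-1}+m_i).
\]
Take a ground state of $\tilde K$, and put $\rho_i=\av{m_i}$, with $\rho_i=0$ outside the chain. Using it as a trial state for $K$ gives
\[
E_0\le\av{\tilde K}+C\sum_{j\in X}(\rho_{j-1}+\rho_j).
\]
It is thus enough to show that every $\rho_j$ is small.

Tracing out some blocks and replacing them by the vacuum preserves $\hat N\le N_*$, so it cannot lower $\av{\tilde K}$. Doing this to one block gives $\rho_i\le C$, because the hopping terms are bounded. Doing it to the blocks strictly between $j-l$ and $j+l$ gives
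\begin{equation}
F_l\equiv\sum_{j-l<i\le j+l}\av{\tilde h_i}\le C(\rho_{j-l}+\rho_{j+l}+\eta l). \label{Fl}
\end{equation}
Take $\ell\le\min(D,M)$ and $\eta D\le1$. Then $F_{3D}\le C$, and Eq.~(\ref{local}) implies $\sum_{|i-j|<2D}\rho_i\le16D/\ell+C'_\ell$. Since $F_l$ increases with $l$, averaging Eq.~(\ref{Fl}) over $D\le l<2D$ yields
\[
F_D\le C\big(1/\ell+C'_\ell/D+\eta D\big).
\]
A second use of Eq.~(\ref{local}), with a length $\ell'\le\ell$, gives $\rho_j\le4/\ell'+CC_{\ell'}F_D$. This is as small as we like if we choose $\ell'$, $\ell$ and $D$ large, in that order, and then $\eta$ small.
\end{proof}

It remains to estimate the addition energies, which we do for any $t'\ge0$. In a ground state of low density, some window of $\ell$ sites is empty with probability at least $1-C\ell N/L$. Let $P$ project on this event. Let $Q$ replace the empty window by a state $\varphi$, on a window of possibly different length, whose three outermost sites on each side are empty. Then $Q^\dag HQ-PHP$ equals $P$ times the energy of $\varphi$, and the last term of Eq.~(\ref{var}) is $O(\sqrt{\ell N/L})$.

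We make three choices of $\varphi$. One pair on adjacent sites, in a sine wave with alternating sign, has energy $-2p_0+O(\ell^{-2})$. One fermion at the bottom of its band has energy $-2|t|+O(\ell^{-2})$. An empty window with one site more or fewer has energy zero. For any $\eta>0$, small $N/L$ and large $L$, we obtain
\begin{subequations}\label{add}
\begin{align}
\cE(N+2,M)-\cE(N,M)&\le-2p_0+\eta,\label{addpair}\\
\cE(N+1,M-1)-\cE(N,M)&\le-2|t|+\eta,\label{addone}\\
|\cE(N,M+1)-\cE(N,M)|&\le\eta.\label{addhole}
\end{align}
\end{subequations}

We can now prove Theorem~\ref{dilute}. For (a), choose any $0<\Delta<t'-t'_c$ and $0<\alpha<1$, then a small $\kappa$, and then a small $\eta$. Put $p=p_0-\eta$. Lemma~\ref{dstable} and Proposition~\ref{crit} give property (i) with $g=(1-\alpha)\Delta$, and Eq.~(\ref{addpair}) gives property (ii). By Eqs.~(\ref{reduce}) and (\ref{addhole}),
\[
\Delta_1(N)\ge2(1-\alpha)\Delta-2\eta ,
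\]
which proves (a).

For (b), let $p_*=\max(p_0,2|t|)$. Then $H+p_*\hat N\ge0$. This follows from Lemma~\ref{bond} for $t'\ge t'_c$, is clear for $t'=0$, and follows by linear interpolation in between. So $G(N)=E_L(N)+p_*N$ is nonnegative. By Eq.~(\ref{addone}), its increments $d_N=G(N+1)-G(N)$ are at most $(t'-t'_c)_++\eta$. We have
\begin{align*}
\sum_{i=1}^l\Delta_1(2i)&=2\sum_{i=1}^ld_{2i}-G(2l+1)+G(1)\\
&=-2\sum_{i=1}^ld_{2i-1}+G(2l+1)-G(1).
\end{align*}
The first line bounds the average above by $2(t'-t'_c)_++2\eta+C/l$. For $t'\le t'_c$ the second bounds it below by $-2\eta-C/l$. For $t'>t'_c$ the lower bound is part (a). This proves (b).

\section{Strong pair hopping}

We turn to Theorem~\ref{strong}. Subtract a constant from each $w^{(l)}$ so that it annihilates the fully occupied state. This leaves $\Delta_1$ unchanged. Let $T_j$ be the part of $W$ that acts on windows whose first hole is the $j$th hole of the chain. It is Hermitian, acts only on the blocks in $[j-1,j+r-1]$, and has norm at most $C\varepsilon$. We take $K_0=H_{\rm pair}+p\hat N$ with $0<p<p(k)$.

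Stability is now simple. Remove from $K$ all $T_i$ whose support meets $X$, and call the result $K'$. It involves the $\sigma_j$ with $j\in X$ only through the terms $p\sigma_j$. In each sector of these variables, $K'-p\sum_{j\in X}\sigma_j$ is a copy of $K'$ with these $\sigma_j$ set to zero and with an equal or lower cutoff on $\hat N$. It is therefore bounded below by the ground state energy of $K'$, which is at least $E_0-C\varepsilon|X|$. Restoring the removed terms gives Eq.~(\ref{stable}) with $\Delta=p$, $\kappa=1$ and $\delta=C\varepsilon$. So property (i) holds with $g=(1-\alpha)p$ once $\varepsilon$ is small.

The addition energies are given by the next lemma, which is proved in Appendix~\ref{appB}.

\begin{lemma}\label{addition}
Let $L\to\infty$, $\varepsilon\to0$ and $N/L\to n\in[0,1)$, and define $k$ by Eq.~(\ref{pk}). Then ground states have $\av{\sum_j\sigma_j}=o(L)$, and
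\begin{equation}
\cE(N+2,M)-\cE(N,M)\le-2p(k)+o(1). \label{sa}
\end{equation}
If $n>0$, then Eq.~(\ref{sa}) is an equality, and
\begin{equation}
\cE(N,M+1)-\cE(N,M)=-2p(\pi-k)+o(1). \label{sb}
\end{equation}
\end{lemma}

Property (ii) now holds for all late terms of the sequence. Otherwise we could extract violations whose densities converge to some $n'\le n$. This would contradict Eq.~(\ref{sa}), because $p(k)$ decreases with the density. By Eq.~(\ref{sb}), the second difference in Eq.~(\ref{reduce}) tends to zero. Letting $p\to p(k)$ and $\alpha\to0$ gives $\liminf\Delta_1\ge2p(k)$.

For the opposite bound, choose a block with $\av{\sigma_j}\le1/2$, and apply the operator that raises $\sigma_j$. It commutes with $H_{\rm pair}$, and its commutator with $W$ is $O(\varepsilon)$. Hence adding one fermion at fixed hole number raises $\cE$ by at most $O(\varepsilon)$. It follows that
\begin{align*}
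\Delta_1(N)\le{}&\cE(N,M-1)+\cE(N-2,M+1)\\
&-2\cE(N,M)+o(1).
\end{align*}
By Lemma~\ref{addition} the right side tends to $2p(k)$. This proves Theorem~\ref{strong}.

\section{Ground state degeneracy}

Two weak pairing regions separated by a paired region can exchange fermion parity only by tunneling. The resulting doublet is split both by this tunneling and by the energy difference between the two parity assignments~\cite{Fidkowski,RBA,RA}. For odd $N$, mirror symmetry exchanges the assignments and removes the second contribution. Lemma~\ref{peierls} controls the first.

Take the Hamiltonian (\ref{H}) with $V\ge0$ and $t'>t'_c$. In two wings, each of $\lfloor L/4\rfloor$ sites at an end of the chain, let the pair hopping, the interaction and an added potential $\sum_xU_xn_x$ vary arbitrarily, subject to mirror symmetry and a fixed bound. We require that each wing contain at least $L/8$ consecutive sites with $U_x\le-(t'-t'_c)$, where $t'$ and $t'_c$ refer to the middle. For example, the wings may hold free fermions whose band bottom equals $-p_0$, the energy per fermion of a pair in the middle.

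\begin{theorem}\label{doublet}
There are $n_0,c,C>0$ such that, for large $L$ and all odd $N\le n_0L$, the lowest levels of even and odd mirror parity differ by at most $Ce^{-cL}$.
\end{theorem}

To prove this, choose $\Delta$ and $\kappa$ as in Lemma~\ref{dstable}, and take $\alpha=1/2$ and $\delta=\delta_0$. When $\hat N$ varies at fixed $M$, we keep the wings fixed and change the length of the middle. The wing terms then act only on the first and last $L/4+3$ blocks, and they commute with all $\sigma_j$. We include them in $K_0$.

Let $J$ consist of the blocks within $L/8$ of $M/2$. For small $n_0$, its distance from the blocks affected by the wings is of order $L$. The proof of Lemma~\ref{dstable} uses only a bounded neighborhood of each block. Hence $K=H+(p_0-\eta)\hat N$, restricted to $\hat N\le N$, is stable on $J$ for small $\eta$.

As in Eq.~(\ref{add}), we can insert a fermion into an empty window of a wing, and then a hole into the middle. For small $n_0$ this gives $\cE(N'+1,M)\le\cE(N',M)-p_0+\eta$ for all $N'<N$. A ground state $\Psi$ with $N$ fermions is therefore a ground state of $K$. We choose it with definite mirror parity. Let $\Omega$ be the lowest excitation energy with $N$ fermions and the opposite mirror parity.

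Let $s=\prod_{j\le M/2}(1-2\sigma_j)$ be the fermion parity of the left half. Let $\Pi$ project on $\sigma_j=0$ for all $|j-M/2|\le4R$. Equation~(\ref{stable}) with $X=\{j\}$ and $z_j=1$ gives $\av{\sigma_j}\le\delta_0/\Delta$, so $\av\Pi\ge1-1/A>0.99$. Because $N$ is odd, the mirror reverses the sign of $s\Pi$. Thus $\Pi\Psi$ and $s\Pi\Psi$ have opposite mirror parities. For $\Phi_\pm=\frac12(1\pm s)\Pi\Psi$ this implies
\begin{equation}
\av{\Phi_-|e^{-\beta(K-E_0)}|\Phi_+}\ge\tfrac14\big(\av\Pi^2-e^{-\beta\Omega}\big). \label{lower}
\end{equation}

In every history from $\Phi_+$ to $\Phi_-$, some component has an odd number of fermions in the left half at one time boundary and an even number at the other. This component crosses the center. It also touches a time boundary, necessarily more than $4R$ blocks from the center. Follow it from block $\lfloor M/2\rfloor$ toward that point, and stop early if the path has moved $L/9$ blocks. The result is a long path.

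We apply Lemma~\ref{peierls} with $B=0$. The family $\cG$ consists of the connected $\gamma$ for which $\gamma^+$ meets the central column and either meets the first or last row, or is at least $L/9$ blocks wide. Each such $\gamma$ has a cell in one of the three central columns. For a set of the first kind with $m$ cells, this cell is within $3m$ rows of a time boundary, which leaves at most $18m$ choices. A set of the second kind has at least $L/(27R)$ cells. By Eq.~(\ref{count}),
\[
\sum_{\gamma\in\cG}\theta^{|\gamma|}\le\sum_{m\ge1}18m\,e^{-12m}+\frac{4\beta}{\tau_0}\,e^{-4L/(9R)}.
\]
Take $\beta=\tau_0\lfloor e^{L/(3R)}\rfloor$. For large $L$ the left side of Eq.~(\ref{lower}) is then below $0.01$. Hence $e^{-\beta\Omega}>0.9$ and $\Omega<1/\beta$, which proves the theorem.

\section{Conclusions}

We have proved that the pair hopping chain has a strong pairing phase, at low density for all $t'>2|t|+V/2$ and at every density for large $|t'|$. The gap arises because an unpaired fermion has to do work against the pressure of the pairs. Proposition~\ref{crit} turns this energetic statement into a spectral gap without solving the charge sector. The same estimate gives an exponentially split ground state doublet, with no smoothness assumption on the interfaces.

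Several questions remain open. Our estimates require very small $n$ or $\varepsilon$, and do not reach the transition seen numerically at quarter filling~\cite{RA,Gotta1}. Below $t'_c$ we show that the averaged gap vanishes in the dilute limit, but not that it is exactly zero at positive density. The results also do not decide between a direct Ising transition and an intermediate two-fluid phase. Finally, Theorem~\ref{doublet} does not cover even $N$ or the phonon excitations. For even $N$ the diagonal splitting is not removed by symmetry, and bounding it requires control of phase slips in the charge sector.

\appendix

\section{Decay of the single particle correlation function}\label{appA}

We apply the clustering argument of Hastings and Koma~\cite{HK}, which needs a gap only in the sectors reached by $\psi$ and $\psi^\dag$. Add a chemical potential so that the sectors $N\pm1$ both lie $\Delta_1/2$ above the ground state. Let $d=|x-y|>0$ and $f(s)=\av{\{\psi_x^\dag(s),\psi_y\}}$, where $s$ is real time. The two orderings in $f$ contain frequencies of opposite signs, all of modulus at least $\Delta_1/2$. The Fourier transform of $e^{-bs^2}/s$ is an error function, so
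\[
2\av{\psi_x^\dag\psi_y}=\frac i\pi\int\frac{ds}{s}\,e^{-bs^2}f(s)+O\big(e^{-\Delta_1^2/16b}\big).
\]
For bounded, finite range, even interactions, the fermionic Lieb-Robinson bound~\cite{HK,NSY} states that $|f(s)|\le Ce^{-d}(e^{v|s|}-1)$, with $v$ independent of $L$. We use it for $|s|\le d/2v$, and use $|f|\le2$ otherwise. The choice $b=v\Delta_1/d$ gives Eq.~(\ref{decay}) with $1/\xi=\min(1/2,\Delta_1/16v)$. Here $\Delta_1$ may be replaced by its uniform lower bound.

\section{Addition energies at strong pair hopping}\label{appB}

Here we prove Lemma~\ref{addition}. The transformation $\psi_x\to i^x\psi_x$ reverses $t'$ and preserves the class of perturbations, so we set $t'=-1$. It suffices to prove each claim along a subsequence of an arbitrary subsequence.

\emph{Energy.} At $W=0$ the $\sigma_j$ are conserved. Delete the $N_\sigma=\sum_j\sigma_j$ unpaired fermions, and shrink each pair to one site. The holes become $M$ hard core particles with nearest neighbor hopping on $\Lambda-N_\sigma/2$ sites, where $\Lambda=M+N/2$. This is the known free fermion solution~\cite{Chhajlany,Gotta1}. On $y$ sites their ground state energy is $y\,e(M/y)+O(1)$, with $e(\nu)=-(2/\pi)\sin\pi\nu$. The function $y\,e(M/y)$ is convex, with derivative $-2p(\pi M/y)$. Hence
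\[
H_{\rm pair}\ge\Lambda\,e(M/\Lambda)+p(\pi M/\Lambda)N_\sigma-C,
\]
while the ground state energy of $H_{\rm pair}$ is $\Lambda\,e(M/\Lambda)+O(1)$. Now $\|W\|=o(L)$ and $M/\Lambda\to\nu=k/\pi>0$. So ground states of $H$ have $\av{N_\sigma}=o(L)$ and $\av{H_{\rm pair}}/\Lambda\to e(\nu)$.

\emph{Limiting state.} Replace each hole by a rod that covers two sites, and leave each fermion on one site. On this lattice of $2\Lambda$ sites, $H_{\rm pair}$ moves a rod by two sites. Away from the ends, $W$ is a translation invariant finite range interaction of strength $O(\varepsilon)$. Average the ground state over translations, and let $\omega$ be a limit on local observables along a subsequence.

Since $\av{N_\sigma}=o(L)$, in $\omega$ all rods almost surely start on sites of the same parity. Let $w\le1/2$ be the probability that there are rods and that they start on even sites. This event commutes with the number conserving observables of the even sublattice. Conditioning on it gives a translation invariant state $\omega_e$ of hard core particles, with density $\nu/2w$ and hopping energy $e(\nu)/2w$ per site.

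After a Jordan-Wigner transformation, the Pauli principle bounds this energy below by $e(\nu/2w)$. Since $e$ is strictly convex and $e(0)=0$, we must have $w=1/2$, and the bound is saturated. The one body density matrix of $\omega_e$ is then the projector on momenta in $[-k,k]$. So $\omega_e$ is the Fermi sea.

\emph{Inserting a pair.} Take $\ell$ consecutive even sites, called the core, inside a window that extends six more sites on each side. Let $P$ project on the absence of rods starting on odd sites of the window. Let $Z$ project on the absence of rods starting in the core. Since $w=1/2$, we have $\omega(P)\to1/2$ and $\omega(PZ)\to0$ as $\ell\to\infty$.

The modes of the core are
\[
\phi_q(i)=\sqrt{\tfrac2{\ell+1}}\,\sin(\vartheta_qi),\qquad\vartheta_q=\tfrac{\pi q}{\ell+1},
\]
with energies $\epsilon_q=-2\cos\vartheta_q$. Primes denote the same objects for $\ell+1$ sites. Define an isometry by $U\phi_q=\phi'_q$ for $q\le\ell$, and let $\Gamma$ be its second quantization. The operator $Q=\Gamma P$ lengthens the lattice by two sites at fixed rod number. It therefore maps $(N,M)$ to $(N+2,M)$.

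We have $\phi'_q(1)-\phi_q(1)=O(\ell^{-3/2})$, and likewise at the right end. So $U^\dag$ maps each end site of the longer core to the corresponding end site of the shorter one, up to $O(1/\ell)$ in norm. The hopping across the ends of the core thus changes by $O(1/\ell)$, and
\begin{gather*}
Q^\dag HQ-PHP=P\mathcal D+O(1/\ell+\varepsilon\ell),\\
\mathcal D=\sum_{q\le\ell}(\epsilon'_q-\epsilon_q)\,n_q .
\end{gather*}
Here $\epsilon'_q-\epsilon_q=-2\vartheta_q\sin\vartheta_q/\ell+O(\ell^{-2})$, so $\mathcal D$ is bounded uniformly in $\ell$. Each $\phi_q$ is an eigenvector of the infinite chain up to $O(\ell^{-1/2})$. Its occupation in $\omega_e$ therefore tends to $1$ for $\vartheta_q<k$ and to $0$ for $\vartheta_q>k$, uniformly away from $k$. It follows that
\[
\omega_e(\mathcal D)\to-\frac2\pi\int_0^k\vartheta\sin\vartheta\,d\vartheta=-2p(k).
\]

Both operators on the right of Eq.~(\ref{var}) are local. We average that inequality over the position of the window and pass to $\omega$ at fixed $\ell$, so that $W$ drops out. The term $PH(1-P)$ then consists of hops of odd rods across the edges of the window. These commute with all operators on the core. In $\omega$ the event $1-P$ implies $Z$, so this term is at most $C\sqrt{\omega(PZ)}$. Letting $\ell\to\infty$ proves Eq.~(\ref{sa}).

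\emph{Removing a pair.} Start from $(N+2,M)$ with a core of $\ell+1$ sites, and take $Q=\Gamma^\dag P$. Then $Q^\dag Q=P'=P(1-n'_{\ell+1})$, and
\[
Q^\dag HQ-P'HP'=-P\,\Gamma\mathcal D\Gamma^\dag+O(1/\ell+\varepsilon\ell).
\]
If $n>0$, then $k<\pi$ and $\omega(Pn'_{\ell+1})\to0$. Hence $\omega(P')\to1/2$ and $\omega_e(\Gamma\mathcal D\Gamma^\dag)\to-2p(k)$. The last term of Eq.~(\ref{var}) gains the piece $P'HPn'_{\ell+1}$. The commutator of the hopping with one mode occupation is bounded, so this piece contributes at most $C\sqrt{\omega(Pn'_{\ell+1})}$. We obtain the reverse of Eq.~(\ref{sa}).

\emph{Inserting or removing a hole.} Exchanging occupied and empty sites of the even sublattice preserves the hopping, and replaces $k$ by $\pi-k$. Conjugating $\Gamma$ by this exchange gives an isometry that adds two sites and one rod. It maps $(N,M)$ to $(N,M+1)$. For $0<k<\pi$, the two preceding estimates applied to it give Eq.~(\ref{sb}).

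\begin{thebibliography}{99}
\bibitem{Kitaev} A. Yu. Kitaev, Phys. Usp. \textbf{44}, 131 (2001).
\bibitem{Fidkowski} L. Fidkowski, R. M. Lutchyn, C. Nayak, and M. P. A. Fisher, Phys. Rev. B \textbf{84}, 195436 (2011).
\bibitem{RBA} J. Ruhman, E. Berg, and E. Altman, Phys. Rev. Lett. \textbf{114}, 100401 (2015).
\bibitem{Kane} C. L. Kane, A. Stern, and B. I. Halperin, Phys. Rev. X \textbf{7}, 031009 (2017).
\bibitem{RA} J. Ruhman and E. Altman, Phys. Rev. B \textbf{96}, 085133 (2017); arXiv:1705.00635.
\bibitem{Gotta1} L. Gotta, L. Mazza, P. Simon, and G. Roux, Phys. Rev. Lett. \textbf{126}, 206805 (2021).
\bibitem{Gotta2} L. Gotta, L. Mazza, P. Simon, and G. Roux, Phys. Rev. B \textbf{104}, 094521 (2021).
\bibitem{Mattioli} M. Mattioli, M. Dalmonte, W. Lechner, and G. Pupillo, Phys. Rev. Lett. \textbf{111}, 165302 (2013).
\bibitem{He} Y. He, B. Tian, D. Pekker, and R. S. K. Mong, Phys. Rev. B \textbf{100}, 201101 (2019).
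\bibitem{Gotta3} L. Gotta, L. Mazza, P. Simon, and G. Roux, Phys. Rev. Research \textbf{3}, 013114 (2021).
\bibitem{Bariev} R. Z. Bariev, J. Phys. A \textbf{24}, L549 (1991).
\bibitem{Chhajlany} R. W. Chhajlany, P. R. Grzybowski, J. Stasi\'nska, M. Lewenstein, and O. Dutta, Phys. Rev. Lett. \textbf{116}, 225303 (2016).
\bibitem{Zadnik} L. Zadnik and M. Fagotti, SciPost Phys. Core \textbf{4}, 010 (2021).
\bibitem{Pozsgay} B. Pozsgay, T. Gombor, A. Hutsalyuk, Y. Jiang, L. Pristy\'ak, and E. Vernier, Phys. Rev. E \textbf{104}, 044106 (2021).
\bibitem{Iemini} F. Iemini, L. Mazza, D. Rossini, R. Fazio, and S. Diehl, Phys. Rev. Lett. \textbf{115}, 156402 (2015).
\bibitem{Lang} N. Lang and H. P. B\"uchler, Phys. Rev. B \textbf{92}, 041118 (2015).
\bibitem{Lapa} M. F. Lapa and M. Levin, Phys. Rev. Lett. \textbf{124}, 257002 (2020).
\bibitem{KT} T. Kennedy and H. Tasaki, Commun. Math. Phys. \textbf{147}, 431 (1992).
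\bibitem{BKU} C. Borgs, R. Koteck\'y, and D. Ueltschi, Commun. Math. Phys. \textbf{181}, 409 (1996).
\bibitem{Yarotsky} D. A. Yarotsky, Commun. Math. Phys. \textbf{261}, 799 (2006).
\bibitem{YinLucas} C. Yin and A. Lucas, arXiv:2603.13212 (2026).
\bibitem{Evans} M. R. Evans and T. Hanney, J. Phys. A \textbf{38}, R195 (2005).
\bibitem{HK} M. B. Hastings and T. Koma, Commun. Math. Phys. \textbf{265}, 781 (2006).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. \textbf{717}, 93 (2018).
\end{thebibliography}

\end{document}
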